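\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}

\title[Existence of Stable Bundles]{On the Existence of Stable Vector Bundles on a Curve over a Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an infinite field, a curve of genus $g\ge2$ carries geometrically stable
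vector bundles of every rank $n$ and every determinant, because stability is an
open condition on an affine space of extensions. Over $\FF_q$ this argument
needs $q$ to be large. We prove the statement for all curves of genus at
least~$2$ over all finite fields, with no exceptions. Moreover, the number of
such bundles is at least an absolute constant times $q^{(n^2-1)(g-1)}$. The
Siegel mass formula, Weil's theorem, and direct images under Frobenius reduce
the problem to three pairs $(g,n)$ over $\FF_2$, which we settle by M\"obius
inversion.
\end{abstract}
\maketitle

\section{Introduction}

All curves in this paper are smooth, projective, and geometrically connected.
Let $C$ be a curve of genus $g$ over a field $k$. The \emph{slope} of a vector
bundle on $C$ is its degree divided by its rank. We call a bundle $E$
\emph{$k$-stable} if every nonzero proper subbundle defined over $k$ has smaller
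slope than $E$, and we call it \emph{stable} if the same is true after extending
scalars to an algebraic closure. When $g\ge2$, the stable bundles of rank $n$
and determinant $L$ are parametrized by a smooth variety of dimension
$(n^2-1)(g-1)$, which is geometrically irreducible and unirational. A general
reference is \cite{Seshadri}.

We ask whether one of these bundles is defined over $k$. The restriction
$g\ge2$ is necessary, since in genus $0$ and $1$ there is no stable bundle of
degree $0$ and rank greater than~$1$. For infinite $k$ the answer is yes, by a
standard argument that we recall in Section~\ref{sec:corollaries}. For
$k=\FF_q$, two general principles apply. If $n$ is coprime to $\deg L$, the
moduli space is projective, and it has a rational point by a theorem of Esnault
\cite{Esnault}. If $q$ is large in terms of $g$ and $n$, it has a rational point
by the Lang--Weil estimate \cite{LangWeil}. Neither principle says anything
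about, for instance, bundles with trivial determinant over $\FF_2$. There the
stable locus is only an open subset of the projective moduli space, and its
complement could conceivably contain every rational point. The need for bundles
with stability properties over a given small field has come up in coding theory
\cite{Ballico,Savin}, but we know of no earlier answer to the existence question
in general. It turns out that small fields are never an obstacle.

\begin{theorem}\label{thm:main}
Let $C$ be a curve of genus $g\ge2$ over a finite field $\FF_q$. For every
$n\ge1$ and every line bundle $L$ on $C$, there is a stable vector bundle on
$C$, defined over $\FF_q$, of rank $n$ and determinant $L$.
\end{theorem}

This removes every hypothesis on the ground field.

\begin{corollary}\label{cor:fields}
The conclusion of Theorem~\textup{\ref{thm:main}} holds over an arbitrary field.
\end{corollary}

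It also yields a lower bound of Lang--Weil size in which the constant depends on
nothing.

\begin{corollary}\label{cor:count}
There is an absolute constant $c_0>0$ such that, in the situation of
Theorem~\textup{\ref{thm:main}}, the number of isomorphism classes of stable
bundles of rank $n$ and determinant $L$ over $\FF_q$ is at least
$c_0\,q^{(n^2-1)(g-1)}$.
\end{corollary}

Over a small field it is not true that most bundles are stable. Consider the
genus-$2$ curve
\begin{equation}\label{eq:example}
 C_{/\FF_2}\colon\quad y^2+y=\frac{x^2+x}{x^3+x+1}.
\end{equation}
If each bundle $E$ is given the weight $1/\#\Aut E$, then the bundles of rank
$2$ with trivial determinant have total weight $139/3$. Only five of them are
stable, each of weight~$1$; see Remark~\ref{rem:five}. In particular
$c_0\le5/8$.

\begin{question}
Does Corollary~\ref{cor:count} hold with $c_0=5/8$? Does
Theorem~\ref{thm:main} extend to principal bundles under every split reductive
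group?
\end{question}

Here is the plan of the proof.
\begin{enumerate}
\item Use the Siegel formula to bound the weight of the non-stable bundles in
terms of values of the real Weil polynomial of $C$.
\item Use a theorem of Sun to reduce to ranks prime to the characteristic.
\item Use the location of the roots of the real Weil polynomial to show that
these bounds suffice, unless $q=2$, the rank divides $\deg L$, and $(g,n)$ is
$(2,3)$, $(3,3)$, or $(2,5)$.
\item In those three cases, replace the bounds by an exact alternating sum and
show that it is large enough for every possible real Weil polynomial.
\end{enumerate}
The first three steps occupy Sections~\ref{sec:siegel}, \ref{sec:frobenius},
and~\ref{sec:weil}. The alternating sum is set up in Section~\ref{sec:mobius}
and is applied to ranks $3$ and $5$ in Sections~\ref{sec:rank3}
and~\ref{sec:rank5}. The corollaries are proved in
Section~\ref{sec:corollaries}.

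\begin{remark}
The counting tools that we use are not new. Harder and Narasimhan \cite{HN} and
Desale and Ramanan \cite{DR} derived a recursion for the weight of the
semistable bundles from the Siegel formula, and Zagier \cite{Zagier} solved it.
Passing from semistable to stable objects by inversion in a Hall algebra is an
idea of Reineke \cite{Reineke}, developed further by Mozgovoy and Reineke
\cite{MR}. Proposition~\ref{prop:mobius} is a form of these identities. They
involve heavy cancellation, and our contribution is the proof that the outcome
is always positive.
\end{remark}

From now on, bundles and subbundles are defined over $\FF_q$ unless we say
otherwise. The \emph{mass} of a set of isomorphism classes of bundles is the sum
of $1/\#\Aut E$ over its members. We use freely that a curve over a finite field
has a line bundle of degree~$1$. No computer search is involved in the proof.

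\section{Consequences of the Siegel formula}\label{sec:siegel}

Fix a curve $C$ of genus $g\ge2$ over $\FF_q$. Write its zeta function as
\[
 Z_C(T)=\frac{\prod_{i=1}^g(1-x_iT+qT^2)}{(1-T)(1-qT)},
\]
and let $H(T)=\prod_i(T-x_i)$ be its \emph{real Weil polynomial}. By Weil's
theorem, the $x_i$ are real and $|x_i|\le2\sqrt q$. The order of $\Pic^0(C)$ is
$h=H(q+1)$. For $j\ge2$, put $y_j=q^j+q^{1-j}$ and
\begin{equation}\label{eq:zeta}
 \zeta(j)=Z_C(q^{-j})=\frac{q^{-jg}H(y_j)}{(1-q^{-j})(1-q^{1-j})}.
\end{equation}
The Euler product shows that $\zeta(2)\ge\zeta(3)\ge\dots\ge1$. Set
\[
 w=q^{g-1},\qquad Z_1=1,\qquad Z_n=\zeta(2)\cdots\zeta(n),\qquad
 M_n=\frac{w^{n^2-1}Z_n}{q-1}.
\]
The Siegel formula \cite{HN,DR} states that for every line bundle $L$, the
bundles of rank $n$ with determinant isomorphic to $L$ have mass $M_n$.

Now fix $n\ge2$ and a line bundle $L$ of degree $d$. Among the bundles of rank
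$n$ and determinant $L$, let $\rho M_n$ be the mass of those that are not
$\FF_q$-stable, and let $\tau M_n$ be the mass of those that are $\FF_q$-stable
but not stable. Theorem~\ref{thm:main} is the assertion that
\[
 \rho+\tau<1.
\]

\begin{lemma}\label{lem:flags}
Let $n=n_1+\dots+n_r$ with $n_i\ge1$, and let $d=d_1+\dots+d_r$. Write $f(E)$
for the number of flags of subbundles $0=E_0\subset E_1\subset\dots\subset
E_r=E$ in which $E_i/E_{i-1}$ has rank $n_i$ and degree $d_i$. Then
\[
 \sum_{\det E\cong L}\frac{f(E)}{\#\Aut E}
 =h^{r-1}\prod_iM_{n_i}\prod_{i<j}w^{n_in_j}q^{n_id_j-n_jd_i}.
\]
\end{lemma}

\begin{proof}
Given bundles $F$ and $G$, the pairs $E'\subset E$ with $E'\cong F$ and
$E/E'\cong G$, weighted by the reciprocals of their numbers of automorphisms,
have total weight
\begin{equation}\label{eq:ext}
 \frac{\#\Ext^1(G,F)}{\#\Hom(G,F)}\cdot\frac1{\#\Aut F\cdot\#\Aut G}.
\end{equation}
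By Riemann--Roch, the first factor is $w^{n_1n_2}q^{n_1d_2-n_2d_1}$ when $F$ and
$G$ have ranks $n_1,n_2$ and degrees $d_1,d_2$. Iterate this and sum over the
graded pieces. Their determinants can be chosen in $h^{r-1}$ ways, and the
Siegel formula applies to each piece.
\end{proof}

The quantity that governs everything is
\begin{equation}\label{eq:sigma}
 \sigma_n=\frac{h}{(q-1)(1-q^{-n})\,w^n\zeta(n)}
 =\frac{q^n-q}{q-1}\cdot\frac{H(q+1)}{H(y_n)}.
\end{equation}

\begin{proposition}\label{prop:rho}
Let $\delta_k$ be the least nonnegative residue of $-kd$ modulo $n$. Then
\begin{equation}\label{eq:rho}
 \rho\le\sigma_n\sum_{k=1}^{n-1}q^{-\delta_k}\,w^{-(k-1)(n-k-1)}\,
 \frac{Z_kZ_{n-k}}{Z_{n-1}}.
\end{equation}
If $m=\min(k,n-k)$, the $k$th term of the sum is at most
$q^{-\delta_k}\bigl(\zeta(2)/w^{n-m-1}\bigr)^{m-1}$.
\end{proposition}

\begin{proof}
A bundle that is not $\FF_q$-stable has a subbundle of some rank $k<n$ and some
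degree $d_1$ with $nd_1-kd\ge0$. The possible values of $nd_1-kd$ are
$\delta_k,\delta_k+n,\dots$. By Lemma~\ref{lem:flags}, the bundles with such a
subbundle of rank $k$ have mass at most
\[
 hM_kM_{n-k}\,w^{k(n-k)}\frac{q^{-\delta_k}}{1-q^{-n}}.
\]
Dividing by $M_n$ and summing over $k$ gives \eqref{eq:rho}. The last statement
follows from $Z_{n-m}\le Z_{n-1}$ and $Z_m\le\zeta(2)^{m-1}$.
\end{proof}

We indicate the invariants of the base change $C_e=C\otimes\FF_{q^e}$ by a
superscript $(e)$.

\begin{proposition}\label{prop:tau}
With $e$ running over the primes that divide both $n$ and $d$, we have
\begin{equation}\label{eq:tau}
 \tau M_n\le\sum_e\frac{h^{(e)}}{e\,h}\,M^{(e)}_{n/e}.
\end{equation}
Put $\theta=(3q)^g/w^a$, where $a=3$ for $n=2$, $a=4$ for $n=3$, and $a=6$ for
$n\ge4$. Then
\begin{equation}\label{eq:tau2}
 \tau\le\sum_e\frac{\theta^{\,e-1}}{e(2^e-1)}.
\end{equation}
\end{proposition}

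\begin{proof}
Let $E$ be $\FF_q$-stable. Then $\End E$ is a finite division ring, hence a
field. The Harder--Narasimhan filtration and the socle of $E$ over
$\overline{\FF}_q$ are Galois invariant, so $E$ is geometrically a direct sum of
stable bundles of the same slope. Thus $E$ is stable if and only if
$\End E=\FF_q$.

If $E$ is not stable, then $\End E$ contains $\FF_{q^e}$ for some prime $e$.
Hence $E=\pi_*E'$, where $\pi\colon C_e\to C$ is the projection and $E'$ is a
bundle of rank $n/e$ and degree $d/e$. We have $\Nm(\det E')\cong L$ and
$\Aut E'=\Aut E$. The bundle $\pi^*E$ is the direct sum of the $e$ Galois
conjugates of $E'$, and its endomorphism ring is commutative, so these
conjugates are pairwise non-isomorphic. They all have direct image $E$. The norm
$\Pic^0(C_e)\to\Pic^0(C)$ is surjective by Lang's theorem \cite{Lang}, which
leaves at most $h^{(e)}/h$ choices for $\det E'$. This proves \eqref{eq:tau}.

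The ratio $h^{(e)}/h$ is the product of the values of the numerator of $Z_C$ at
the nontrivial $e$th roots of unity. Each value has modulus at most
$(1+\sqrt q)^{2g}\le(3q)^g$. So the contribution of $e$ to $\tau$ is at most
\[
 \frac{1}{e(2^e-1)}\left(\frac{(3q)^g}{w^{1+n^2/e}}\right)^{e-1}Z^{(e)}_{n/e}.
\]
If $e=n$, the last factor is $1$ and $1+n^2/e\ge a$. If $e<n$, then
$1+n^2/e\ge9$, and Weil's theorem over the field with $q^e\ge4$ elements gives
\[
 Z^{(e)}_{n/e}\le\prod_{j\ge2}\frac{(1+4^{1/2-j})^{2g}}{(1-4^{-j})(1-4^{1-j})}
 \le\frac{12}{7}\exp(g/3)\le2^g\le w^2.
\]
In both cases we obtain \eqref{eq:tau2}.
\end{proof}

\section{Ranks divisible by the characteristic}\label{sec:frobenius}

Let $p$ be the characteristic of $\FF_q$. The following result was proved for
line bundles by Lange and Pauly \cite{LP}, and in general by Sun \cite{Sun}.

\begin{theorem}[Sun]
On a curve of genus at least $2$ in characteristic $p$, the direct image of a
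stable bundle under the relative Frobenius morphism is stable. \qed
\end{theorem}

\begin{proposition}\label{prop:frobenius}
Fix $q$ and $g$. If Theorem~\textup{\ref{thm:main}} holds in rank $m$ for all
curves of genus $g$ over $\FF_q$, then it holds for them in rank $pm$.
\end{proposition}

\begin{proof}
As $\FF_q$ is perfect, $C$ is the target of the relative Frobenius morphism
$F\colon C'\to C$ of a curve $C'$ of genus $g$ over $\FF_q$. For a bundle $E'$
of rank $m$ on $C'$ we have
\[
 \det F_*E'\cong(\det F_*\OO_{C'})^{\otimes m}\otimes\Nm(\det E').
\]
The map $F$ is a bijection on closed points and preserves their degrees, so
$\Nm\colon\Pic(C')\to\Pic(C)$ is surjective. We may therefore choose a stable
$E'$ for which the right side is $L$. Then $F_*E'$ is the required bundle.
\end{proof}

The case $n=1$ is trivial, so it remains to treat ranks $n\ge2$ that are prime
to $q$.

\section{Consequences of Weil's theorem}\label{sec:weil}

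In this section we show that the bounds of Section~\ref{sec:siegel} leave only
three cases. Put
\[
 c=(q+1)/2\quad\text{if }g=2,\qquad c=2\sqrt q\quad\text{if }g\ge3.
\]
The mean of the $x_i$ is at least $-c$. For $g=2$ this holds because
$x_1+x_2=q+1-\#C(\FF_q)$ and a double cover of $\PP^1$ has at most $2(q+1)$
rational points. For $y>q+1$, the functions $\log(y-x)$ and
$\log\bigl((q+1-x)/(y-x)\bigr)$ are concave and decreasing on $x<q+1$. Hence
\begin{equation}\label{eq:jensen}
 H(y)\le(y+c)^g,\qquad
 \sigma_n\le\frac{q^n-q}{q-1}\left(\frac{q+1+c}{y_n+c}\right)^{g}.
\end{equation}
Both inequalities are also valid for $g=2$ with $c=2\sqrt q$.

Let us record what they say about $\zeta(2)$. For $q\ge3$ we get
$\zeta(2)\le\frac{27}{16}(1.422)^g$. For $q=2$ we get
$\zeta(2)\le\frac83(1.833)^g$, and $\zeta(2)\le6$ when $g=2$. Therefore
\begin{equation}\label{eq:zeta2}
 \zeta(2)\le\tfrac65w\quad(q\ge3),\qquad
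 \zeta(2)\le\min\bigl(5w,\tfrac32w^2\bigr)\quad(q=2).
\end{equation}

\begin{lemma}\label{lem:table}
The bounds in Table~\textup{\ref{tab:bounds}} hold for every $L$.
\end{lemma}

\begin{table}[ht]
\caption{Upper bounds for $\rho$ and $\tau$. In each row the sum is less than $1$.}
\label{tab:bounds}
\begin{tabular}{ccc@{\qquad}cc}
\toprule
$q$&$n$&$g$&$\rho$&$\tau$\\
\midrule
$\ge5$&$2$&$\ge2$&$0.64$&$0.30$\\
$3$&$2$&$\ge3$&$0.60$&$0.17$\\
$\ge4$&$3$&$\ge2$&$0.75$&$0.02$\\
$\ge3$&$4$&$\ge2$&$0.72$&$0.02$\\
$\ge3$&$\ge5$&$\ge2$&$0.25$&$0.02$\\
$2$&$3$&$\ge4$&$0.92$&$0.02$\\
$2$&$5$&$\ge3$&$0.70$&$0.02$\\
$2$&$\ge7$, odd&$\ge2$&$0.80$&$0.02$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
The number $\theta$ decreases with both $q$ and $g$. It is at most $9/5$ in the
first row, at most $1$ in the second, and at most $1/9$ in the fourth and fifth.
In the other rows it is at most $9/16$ and $n$ is odd. The last column now
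follows from \eqref{eq:tau2}. For $\rho$ we use Proposition~\ref{prop:rho}
together with \eqref{eq:jensen} and \eqref{eq:zeta2}.

Suppose $n=2$, so that $\rho\le\sigma_2$. For $q\ge5$ we have
\[
 \sigma_2\le\left(\frac{(1+\sqrt q)^2}{q^{3/2}+2}\right)^2<0.64,
\]
since the middle expression decreases with $q$. For $q=3$ and $g\ge3$ we have
$\sigma_2\le3(0.584)^3<0.6$.

Suppose next that $q\ge3$ and $n\ge3$. If $g=2$, then
$\sigma_n\le9(q+1)^2/\bigl(4(q-1)q^n\bigr)$. If $g\ge3$, then
$\sigma_n\le q^n(3q^{1-n})^3/(q-1)$. In either case $\sigma_n\le6q^{1-n}$. The
sum in \eqref{eq:rho} is at most $2$ for $n=3$ and at most $2+\frac65$ for
$n=4$. For $n\ge5$ we have $n-m\ge3$, so the sum is at most
$2\sum_{i\ge0}(2/5)^i=10/3$. This gives the third, fourth, and fifth rows.

Finally, suppose $q=2$. For $n=3$ and $g\ge4$ we have
\[
 \rho\le2\sigma_3\le12\left(\frac{3+2\sqrt2}{33/4+2\sqrt2}\right)^4<0.92.
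\]
The sum in \eqref{eq:rho} is at most $2(1+\frac32)$ for $n=5$, at most
$2(1+\frac38+\frac9{16})$ for $n=7$, and at most $2\sum_{i\ge0}(3/8)^i$ for
$n\ge9$. Thus $\rho\le5\sigma_n$ for odd $n\ge5$. For $g\ge3$ we have
$\sigma_5\le30(0.1671)^3<0.14$. For $n\ge7$ and every $g\ge2$ we have
$\sigma_n\le\frac{81}{4}\,2^{-n}<0.16$.
\end{proof}

\begin{proposition}\label{prop:survivors}
Suppose $n$ is prime to $q$. Then $\rho+\tau<1$, except possibly when $q=2$,
$n$ divides $d$, and one of the following holds\textup{:}
\begin{itemize}
\item $n=3$ and $g=2$ or $3$\textup{;}
\item $n=5$ and $g=2$.
\end{itemize}
\end{proposition}

\begin{proof}
Apart from the three listed pairs over $\FF_2$, the table omits only
$(q,n,g)=(3,2,2)$. In that case write $H=T^2+sT+t$. Then $|s|\le4$, since
$0\le\#C(\FF_3)\le8$, and $t\le s^2/4\le4$. As $h^{(2)}/h=H(-4)$, formulas
\eqref{eq:rho} and \eqref{eq:tau} give
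\[
 \rho+\tau\le\frac{27H(4)+2H(-4)}{9H(28/3)}.
\]
The denominator exceeds the numerator by $320-16s-20t$, which is positive.

Now take one of the listed pairs and suppose that $n\nmid d$. Then $\tau=0$ by
\eqref{eq:tau}. Moreover, $\delta_k$ and $\delta_{n-k}$ are positive and have
sum $n$. For $n=3$, inequality \eqref{eq:jensen} gives $\sigma_3<1.28$, and so
$\rho\le\frac34\sigma_3<1$. For $n=5$ it gives $\sigma_5<0.54$, and so
$\rho\le\frac9{16}\bigl(1+\frac64\bigr)\sigma_5<1$.
\end{proof}

In the surviving cases we may twist by a line bundle to arrange that $d=0$.

\section{An alternating sum}\label{sec:mobius}

The bound \eqref{eq:rho} counts a bundle once for each destabilizing subbundle.
For the curve \eqref{eq:example}, in rank $3$ and degree $0$, it exceeds $2$. We
correct the overcounting by inclusion and exclusion. Define
\[
 A_n=\sum_{n_1+\dots+n_r=n}(-h)^{r-1}\prod_{i=1}^rM_{n_i}
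 \prod_{i<j}w^{n_in_j}\prod_{i=1}^{r-1}\frac1{1-q^{-n_i-n_{i+1}}},
\]
where the sum is over all ordered tuples of positive integers with sum $n$.
Call a bundle \emph{semisimple} if it has the form $E=\bigoplus_iF_i^{\oplus
m_i}$ with the $F_i$ pairwise non-isomorphic, $\FF_q$-stable, and of degree $0$.
For such a bundle, put $Q_i=\#\End F_i$ and
\[
 \ell(E)=\sum_im_i,\qquad u(E)=\prod_i\prod_{j=1}^{m_i}\frac1{Q_i^j-1}.
\]

\begin{proposition}\label{prop:mobius}
If $\deg L=0$, then
\[
 A_n=\sum_E(-1)^{\ell(E)-1}u(E),
\]
where $E$ runs over the semisimple bundles of rank $n$ and determinant $L$.
Consequently,
\begin{equation}\label{eq:lower}
 (1-\rho)M_n\ge A_n-R_n,\qquad\text{where}\quad
 R_n=\sum_{\ell(E)\ge3\text{ odd}}u(E).
\end{equation}
\end{proposition}

\begin{proof}
For any bundle $E$ of degree $0$, let $P(E)$ be the finite poset of nonzero
proper subbundles of nonnegative degree. Let $\epsilon(E)$ be the sum of
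$(-1)^{r-1}$ over all chains $E_1\subsetneq\dots\subsetneq E_{r-1}$ in $P(E)$,
including the empty chain. In the notation of Lemma~\ref{lem:flags},
\[
 \sum_{i<j}(n_jd_i-n_id_j)=\sum_{i=1}^{r-1}(n_i+n_{i+1})\deg E_i.
\]
Summing that lemma over all values $\deg E_i\ge0$ therefore gives
$A_n=\sum_{\det E\cong L}\epsilon(E)/\#\Aut E$. We now evaluate $\epsilon(E)$.

Suppose $E$ is not semistable. Let $U\in P(E)$ be the term of its
Harder--Narasimhan filtration that collects the positive slopes. Every proper
subsheaf of $U$ has smaller degree than $U$. For $F\in P(E)$, let $F\vee U$ be
the saturation of $F+U$. If $U\subseteq F$, this is $F$. Otherwise its degree is
at least $\deg F+\deg U-\deg(F\cap U)>0$, and in particular it is not $E$. So
$F\mapsto F\vee U$ is an order-preserving self-map of $P(E)$ with
$F\subseteq F\vee U\supseteq U$. It follows that the order complex of $P(E)$ is
contractible \cite[\S1]{Quillen}, and $\epsilon(E)=0$.

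Suppose $E$ is semistable. Then $P(E)\cup\{0,E\}$ is the lattice of subobjects
of $E$ in the abelian category of semistable bundles of degree $0$. By Hall's
theorem, $\epsilon(E)=-\mu(0,E)$, where $\mu$ is the M\"obius function of this
lattice; see \cite[\S\S3.8--3.10]{Stanley} for this and the facts that follow.
The value $\mu(0,E)$ is zero unless $E$ is a join of atoms, that is, unless $E$
is semisimple. In that case the lattice is the product of the lattices of
subspaces of the spaces $\FF_{Q_i}^{m_i}$, and
\[
 \mu(0,E)=\prod_i(-1)^{m_i}Q_i^{\binom{m_i}2},\qquad
 \Aut E=\prod_i\mathrm{GL}_{m_i}(\FF_{Q_i}).
\]
This proves the identity. Its terms with $\ell(E)=1$ add up to $(1-\rho)M_n$,
and its terms with $\ell(E)$ even are negative, which gives \eqref{eq:lower}.
\end{proof}

For the rest of this section and the next two, $q=2$ and $d=0$. When $g=2$, we
write $H=T^2+sT+t$. Then $s=\#C(\FF_2)-3$ and $t\le s^2/4$, so
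\begin{equation}\label{eq:genus2}
 -3\le s\le3,\qquad h\le(3+s/2)^2<21,\qquad H(y)=h+(y-3)(y+3+s).
\end{equation}
Formula \eqref{eq:zeta} becomes
\begin{equation}\label{eq:zetavalues}
 \zeta(2)=\frac{H(9/2)}6,\quad\zeta(3)=\frac{H(33/4)}{42},\quad
 \zeta(4)=\frac{H(129/8)}{210},\quad\zeta(5)=\frac{H(513/16)}{930}.
\end{equation}

\begin{lemma}\label{lem:rank2}
Let $q=g=2$. Then $M_2=15+2s+\frac43h$. The $\FF_2$-stable bundles of rank $2$
with any given determinant of even degree have mass at most $15+2s-\frac56h$.
\end{lemma}

\begin{proof}
The first claim follows from $M_2=8\zeta(2)$. For the second we may assume that
the degree is $0$. We have $A_2=M_2-\frac83h$. A sum of two line bundles of
degree $0$ has $u(E)=1$ if they are distinct and $u(E)=1/3$ if they are equal.
There are $h$ ordered pairs with a given product, so these terms total at most
$h/2$. By Proposition~\ref{prop:mobius}, the mass in question is at most
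$A_2+h/2$.
\end{proof}

\begin{remark}\label{rem:five}
The curve \eqref{eq:example} has six points over both $\FF_2$ and $\FF_4$. So
$H=T^2+3T+1$, $h=19$, $M_2=139/3$, and $A_2=-13/3$. For trivial determinant the
sums of two line bundles have total $u$-weight $9+1/3$, so the $\FF_2$-stable
bundles have mass $5$. Since $h^{(2)}/h=H(-3)=1$, the only line bundle over
$\FF_4$ with trivial norm is the trivial one, whose direct image is
decomposable. Hence $\tau=0$ and there are exactly five stable bundles.
\end{remark}

\section{Bundles of rank 3}\label{sec:rank3}

\begin{theorem}\label{thm:rank3}
If $q=2$, $n=3$, $d=0$, and $g=2$ or $3$, then $\rho+\tau<1$.
\end{theorem}

\begin{proof}
Here $M_1=1$ and
\[
 A_3=M_3-\tfrac{16}7hw^2M_2+\tfrac{16}9h^2w^3.
\]
The sum $R_3$ runs over direct sums of three line bundles. According as three,
two, or one of the summands are distinct, $u(E)$ equals $1$, $1/3$, or $1/21$,
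and the summands can be ordered in $6$, $3$, or $1$ ways. There are $h^2$
ordered triples with product $L$, so $R_3\le h^2/6$. By \eqref{eq:lower}, it is
enough to prove that
\[
 A_3-h^2/6>\tau M_3.
\]

Let $g=3$, so that $w=4$. The definition \eqref{eq:sigma} can be rewritten as
$\sigma_2=\frac43hw/M_2$ and $\sigma_3=\frac87hw^2M_2/M_3$. Therefore
\[
 \frac{A_3-h^2/6}{M_3}
 =1-2\sigma_3+\frac76\left(1-\frac3{2048}\right)\sigma_2\sigma_3.
\]
Since every $x_i$ exceeds $-3$, we have
\[
 \frac{\sigma_2}{\sigma_3}=\frac13\prod_{i=1}^3\frac{33/4-x_i}{9/2-x_i}\ge\frac98.
\]
The previous expression is thus at least $1-2\sigma_3+1.3\sigma_3^2\ge3/13$. On
the other hand, \eqref{eq:tau2} gives $\tau\le(27/32)^2/21<0.04$.

Let $g=2$. By \eqref{eq:genus2} we have $H(9/2)=h+\alpha$ and
$H(33/4)=h+\beta$, where $\alpha=\frac32(s+\frac{15}2)$ and
$\beta=\frac{21}4(s+\frac{45}4)$. Then \eqref{eq:zetavalues} yields
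\begin{align*}
 \tfrac{63}{64}A_3&=(h+\alpha)(h+\beta)-12h(h+\alpha)+14h^2\\
 &=3h^2-(11\alpha-\beta)h+\alpha\beta
 \ \ge\ \alpha\beta-\tfrac1{12}(11\alpha-\beta)^2.
\end{align*}
The right side is a concave quadratic function of $s$. It exceeds $212$ at
$s=-3$ and exceeds $370$ at $s=3$, so $A_3>212$. Next, $h^2/6<67$. Finally,
\[
 \frac{h^{(3)}}h=\prod_{i=1}^2(x_i^2+3x_i+3)\le(11+6\sqrt2)^2<380,
\]
so \eqref{eq:tau} gives $\tau M_3<380/21<19$. As $212>67+19$, we are done.
\end{proof}

\section{Bundles of rank 5}\label{sec:rank5}

\begin{theorem}\label{thm:rank5}
If $q=2$, $n=5$, $d=0$, and $g=2$, then $\rho+\tau<1$.
\end{theorem}

By \eqref{eq:tau2} we have $\tau\le(9/16)^4/155<0.001$. To bound $\rho$, we
distinguish two ranges of the class number.

\subsection{Class number at most 15}

We sharpen Proposition~\ref{prop:rho}. Suppose $E$ has rank $5$ and degree $0$
and is not $\FF_2$-stable. Then $E$ or its dual has a subbundle of rank $1$ or
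$2$ and of nonnegative degree. If we take the rank to be minimal, this subbundle
is $\FF_2$-stable.

As in Proposition~\ref{prop:rho}, subbundles of rank $1$ account for a
proportion at most $\sigma_5$ of the mass. The bound given there for rank $2$ is
$\sigma_5M_2/\bigl(32\zeta(4)\bigr)$. Summing \eqref{eq:ext} over
$\FF_2$-stable $F$ only, we may replace $M_2$ in this bound by the average mass
of the $\FF_2$-stable bundles of rank $2$ with given determinant. In the
average, a determinant of degree $d_1\ge0$ has weight proportional to
$32^{-d_1}$, so the even degrees have total weight $32/33$. By
Lemma~\ref{lem:rank2}, the average is at most
\[
 15+2s-\tfrac{32}{33}\cdot\tfrac56h+\tfrac1{33}\cdot\tfrac43h\le15+2s-\tfrac34h.
\]
The same bounds apply to duals, with $L^{-1}$ in place of $L$. We conclude that
\[
 \rho\le\frac{60h}{H(513/16)}\left(1+\frac{15+2s-\frac34h}{32\zeta(4)}\right).
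\]

If $s\le1$, then $h\le12$, $H(513/16)\ge930$, and $\zeta(4)\ge1$. Hence
\[
 \rho\le\frac{h(49-\frac34h)}{496}\le\frac{480}{496}<0.97.
\]
If $s=2$ and $h\le15$, then \eqref{eq:genus2} gives $H(513/16)>1077$ and
$32\zeta(4)>42$. Hence
\[
 \rho\le\frac{60h(61-\frac34h)}{1077\cdot42}\le\frac{44775}{45234}<0.99.
\]
If $s=3$, then $H(-2\sqrt2)\ge0$ forces $t\ge1$, so that $h=18+t>15$. This
proves Theorem~\ref{thm:rank5} for $h\le15$.

\subsection{Class number at least 16}

By \eqref{eq:genus2} and the preceding paragraph, $(s,t)$ is now $(2,1)$,
$(3,1)$, or $(3,2)$. We do not need to decide which of these come from curves.
Collecting the sixteen terms in the definition of $A_5$ by their length gives
$A_5/2^{24}=B_1-B_2+B_3-B_4+B_5$, where
\begin{gather*}
 B_1=Z_5,\qquad B_2=\frac{h(4Z_4+Z_2Z_3)}{62},\qquad
 B_3=h^2\left(\frac{7Z_3}{900}+\frac{43Z_2^2}{11760}\right),\\
 B_4=\frac{13h^3Z_2}{7056},\qquad B_5=\frac{h^4}{5184}.
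\end{gather*}
Table~\ref{tab:rank5} lists the values obtained from \eqref{eq:zetavalues}. In
each case $A_5>7\cdot2^{24}$.

\begin{table}[ht]
\caption{The alternating sum in rank $5$, rounded to two decimal places.}
\label{tab:rank5}
\begin{tabular}{lrrrrrrr}
\toprule
Real Weil polynomial&$h$&$B_1$&$B_2$&$B_3$&$B_4$&$B_5$&$A_5/2^{24}$\\
\midrule
$T^2+2T+1$&$16$&$16.86$&$28.17$&$44.24$&$38.05$&$12.64$&$7.53$\\
$T^2+3T+1$&$19$&$23.06$&$46.32$&$80.60$&$73.19$&$25.14$&$9.28$\\
$T^2+3T+2$&$20$&$24.07$&$51.51$&$93.77$&$87.82$&$30.86$&$9.38$\\
\bottomrule
\end{tabular}
\end{table}

It remains to bound $R_5$. For a semisimple bundle $E$, the number $u(E)$ is at
most the product of $1/\#\Aut F$ over its $\FF_2$-stable summands $F$, taken
with multiplicity. The ranks of the summands in a term of $R_5$ are $(1,1,3)$,
$(1,2,2)$, or $(1,1,1,1,1)$. Since $h\le20$, $M_2\le48$, and $M_3<3500$, we get
\[
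 R_5\le h^2M_3+h^2M_2^2+h^4<2^{24}.
\]
Also $M_5=2^{24}B_1<25\cdot2^{24}$. So \eqref{eq:lower} shows that
$1-\rho>6/25>\tau$, which proves Theorem~\ref{thm:rank5}. \qed

\medskip
Propositions~\ref{prop:frobenius} and~\ref{prop:survivors}, together with
Theorems~\ref{thm:rank3} and~\ref{thm:rank5}, prove Theorem~\ref{thm:main}.

\section{Other fields and the number of stable bundles}\label{sec:corollaries}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:fields}}]
By Theorem~\ref{thm:main}, we may assume that $k$ is infinite. Over $\overline
k$ there is a stable bundle $E$ of rank $n$ and determinant $L$
\cite{Seshadri}. After twisting by a power of the canonical bundle, and changing
$L$ accordingly, we may assume that $E$ is generated by global sections. Then
$n-1$ general sections exhibit $E$ as an extension of $L$ by $\OO^{n-1}$. The
stable extensions thus form a nonempty open subset of the affine space
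$H^1(C,L^{-1})^{n-1}$ over $\overline k$. The $k$-rational points of this space
are Zariski dense, so one of them gives a stable bundle.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:count}}]
We may assume that $n\ge2$. A stable bundle has exactly $q-1$ automorphisms, so
the number of stable bundles is
\[
 (q-1)(1-\rho-\tau)M_n\ge(1-\rho-\tau)\,q^{(n^2-1)(g-1)}.
\]
The estimates of Section~\ref{sec:siegel} do not require $n$ to be prime to
$q$. By \eqref{eq:zeta2} we always have $\zeta(2)\le5w$, so the sum in
\eqref{eq:rho} is bounded by an absolute constant. By \eqref{eq:jensen},
\[
 \sigma_n\le\frac{9q^{2-n}}{q-1}\left(\frac45\right)^{g-2}.
\]
Hence $\rho\le1/4$ outside a finite set of triples $(q,g,n)$. By
\eqref{eq:tau2}, we have $\tau\le1/4$ whenever $n\ge4$, and also for all but
finitely many $(q,g)$ when $n\le3$. So $1-\rho-\tau\ge1/2$ apart from finitely
many triples. For those, $q^{(n^2-1)(g-1)}$ is bounded, and
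Theorem~\ref{thm:main} supplies at least one stable bundle.
\end{proof}

\end{document}
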